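\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\bY{{\mathbf Y}}
\def\WF{\mathrm{WF}_A}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\pf{\noindent{\bf Proof :} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]

\begin{document}

\title{Analytic singularities of the fundamental solution\\
for ultraparabolic equations with nonlinear transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
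We study the analytic regularity of Kolmogorov type equations with a variable
diffusion in the velocity and a nonlinear transport field. The coefficients are
analytic in a strip and the drift is globally Lipschitz. We first show that the
analytic wave front set of the fundamental solution is contained in the set of end
points of the approximate singular extremals of the control system defined by the
transport. We then show that the two sets are equal for a generic time dependent
potential. This gives a necessary and sufficient condition for the fundamental
solution to be analytic whatever the lower order terms are. We also exhibit a
hypoelliptic equation with time independent coefficients whose fundamental solution
becomes analytic only after a positive waiting time, which we compute.
\end{abstract}

\noindent Key words: ultraparabolic equation, analytic smoothing effect, analytic wave
front set, singular extremal, Girsanov transformation.

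\medskip
\noindent AMS Classification: 35K70, 35A18, 35A20, 35H10, 60H30

\section{Introduction}\label{s1}

The Kolmogorov equation $\partial_tu+v\cdot\nabla_xu-\Delta_vu=0$ diffuses only in
$v$, but its solutions with $L^2$ data are analytic in $(v,x)$ for $t>0$. This is read
from the formula
$$
\hat u(t,\xi,\eta)=e^{-\int_0^t|\xi+s\eta|^2ds}\,\hat u_0(\xi+t\eta,\eta).
$$
If we replace $v\partial_x$ by $(\sin v)\partial_x$ in dimension one, H\"ormander's
bracket condition still holds and the solutions are still smooth. They are no longer
analytic in general, since supports move at finite speed in $x$. One is thus led to
ask which transport fields produce an analytic smoothing effect, and where the
analytic singularities lie for the other ones. To formulate the answer we recall the
following notion.

\begin{defi}\label{d1}
For a tempered measure $K$ on $\RR^k$, $y,\zeta\in\RR^k$ and $\lambda\ge1$, set
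$$
\cT_\lambda K(y,\zeta)=\int e^{-i\lambda\zeta\cdot y'-\lambda(y'-y)^2/2}\,dK(y').
$$
A point $(y^0,\zeta^0)$ with $\zeta^0\neq0$ lies outside the analytic wave front set
$\WF(K)$ if there are $c,C>0$ such that $|\cT_\lambda K(y,\zeta)|\le Ce^{-c\lambda}$
for all $\lambda\geq 1$ and all $(y,\zeta)$ in a neighborhood of $(y^0,\zeta^0)$.
\end{defi}

This is equivalent to the other usual definitions, see \cite{Sj,Ma} and
\cite[Chapter 8]{Ho}. The set $\WF(K)$ is closed in
$\RR^k\times(\RR^k\setminus0)$, and it does not change when $K$ is multiplied by a
non-vanishing analytic function. Its projection on $\RR^k$ is the complement of the
largest open set where $K$ is a real analytic function.

Let $T>0$ and $z=(v,x)\in\RR^m\times\RR^d=\RR^n$. We consider the Cauchy problem,
written backward in time,
\begin{equation}\label{CP}
\left\{\begin{array}{l}
\partial_tu+\cL u+q(t,z)u=0,\qquad 0<t<T,\\
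u|_{t=T}=\varphi,
\end{array}\right.
\end{equation}
where
$$
\cL=\sum_{j,k=1}^m a_{jk}(t,z)\partial_{v_j}\partial_{v_k}
+f(t,z)\cdot\nabla_v+b(t,z)\cdot\nabla_x .
$$
Fix $r>0$ and put $S_r=\{z\in\CC^n;\ |\im z|<r\}$. A function is called
\emph{admissible} if it is continuous on $[0,T]\times S_r$, holomorphic in $z$, and
real for real $z$. We assume throughout:

\medskip
\noindent{\bf (H)} \emph{The coefficients $a,f,b$ are admissible, and $a$, $D_zf$,
$D_zb$ are bounded on $[0,T]\times S_r$. The matrix $a$ is symmetric and
$a(t,z)\ge a_0I$ for real $z$, with $a_0>0$. The matrix $D_zb$ is Lipschitz in $t$,
uniformly for real $z$.}

\medskip
\noindent No bracket condition is imposed. The potential $q$ belongs to the real
Banach space $\cQ$ of bounded admissible functions, with the supremum norm on
$[0,T]\times S_r$.

Let $\sigma=(2a)^{1/2}$, let $W$ be a Brownian motion in $\RR^m$, and let
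$X_t=X^z_t=(v_t,x_t)$ solve
\begin{equation}\label{SDE}
dv_t=f(t,X_t)dt+\sigma(t,X_t)dW_t,\qquad dx_t=b(t,X_t)dt,\qquad X_0=z .
\end{equation}
For a path $Z$ we write $\pi(Z)=(Z_0,Z_T)$. The \emph{fundamental solution} of
(\ref{CP}) is the positive tempered measure $K_q$ on $\RR^{2n}$ defined by
\begin{equation}\label{K}
\int F\,dK_q=\int_{\RR^n}\EE\Big[F(\pi(X^z))\,e^{\int_0^Tq(t,X^z_t)dt}\Big]dz .
\end{equation}
By the Feynman--Kac formula, it is the Schwartz kernel of
$\varphi\mapsto u(0,\cdot)$. For $q=0$ it is the transition kernel of (\ref{SDE}).

The singularities of $K_q$ will be described by the system $\dot x=b(t,v,x)$, in which
the velocity is regarded as a control.

\begin{defi}\label{d2}
An \emph{arc} is a continuous curve
$(v,x,p):[0,T]\to\RR^m\times\RR^d\times\RR^d$ such that
$$
\dot x=b(t,v,x),\qquad \dot p=-\partial_xb(t,v,x)^\top p .
$$
Its \emph{defect} is $\int_0^T|\gamma(t)|dt$, where
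$\gamma(t)=\partial_vb(t,v(t),x(t))^\top p(t)$. We denote by $\Lambda_T$ the set of all
$(x_0,p_0,x_1,p_1)$ with $p_1\ne0$ which are limits of $(x(0),p(0),x(T),p(T))$ along a
sequence of arcs whose defects tend to $0$. Finally,
$$
\cA_T=\big\{\big((v_0,x_0,v_1,x_1),\,(0,-p_0,0,p_1)\big);\ \
v_0,v_1\in\RR^m,\ (x_0,p_0,x_1,p_1)\in\Lambda_T\big\}.
$$
\end{defi}

The arcs with $p\neq0$ and zero defect are the singular (or abnormal) extremals of
control theory. The sets $\Lambda_T$ and $\cA_T$ depend only on $b$ and $T$. Our first
result says that there is no analytic singularity outside $\cA_T$.

\begin{theo}\label{t1}
Under the assumption {\rm (H)}, we have $\WF(K_q)\subset\cA_T$ for every $q\in\cQ$.
\end{theo}

The second result says that this set cannot be reduced.

\begin{theo}\label{t2}
Under the assumption {\rm (H)}, the following holds.

{\rm (i)} For all $q$ in a dense $G_\delta$ subset of $\cQ$, we have $\WF(K_q)=\cA_T$.

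{\rm (ii)} There is $r'\in\,]0,r]$ such that, for every $\delta>0$, one can find a force
$\tilde f$, admissible and bounded by $\delta$ on $[0,T]\times S_{r'}$, for which the
transition kernel $\tilde K_0$ of $\cL+\tilde f\cdot\nabla_v$ satisfies
$\WF(\tilde K_0)=\cA_T$.
\end{theo}

The two theorems give at once the characterization of the analytic effect.

\begin{coro}\label{c1}
Under the assumption {\rm (H)}, the following properties are equivalent.

{\rm (a)} $K_q$ is a real analytic function on $\RR^{2n}$ for every $q\in\cQ$.

{\rm (b)} $K_q$ is a real analytic function on $\RR^{2n}$ for a non-meagre set of
$q\in\cQ$.

{\rm (c)} $\Lambda_T=\emptyset$.
\end{coro}

\begin{rema}\label{r1}
{\rm The potentials and forces of Theorem \ref{t2} are allowed to depend on time even
when $\cL$ does not. For one prescribed equation, for instance with $f=0$ and $q=0$, we
claim in general only the inclusion of Theorem \ref{t1}. Thus (c) characterizes the
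analytic effect in the sense in which one speaks of strong hyperbolicity, that is, for
arbitrary lower order terms.}
\end{rema}

In Section \ref{s5} we verify (c) for all small Lipschitz perturbations of a linear
field satisfying the Kalman condition, and for nonlinear chains. We also compute
$\Lambda_T$ for periodic shear flows. The condition (c) does depend on $T$, which leads
to the following phenomenon.

\begin{theo}\label{t3}
Let $m=1$, $d=2$, $r\le1/2$, $\kappa>0$ and
$$
b(v,x)=\big(v-x_2,\ \kappa\sqrt{1+v^2}+x_1\big).
$$
For any $a,f$ as in {\rm (H)} and any $q\in\cQ$, the fundamental solution $K_q$ is
real analytic on $\RR^6$ if and only if $T>2\arctan\kappa$.
\end{theo}

Here $\partial_vb$ and $\partial_v^2b$ are independent at every point. So for $a=1$,
$f=0$, $q=0$, the fundamental solution is $C^\infty$ for all $T>0$ by H\"ormander's
theorem \cite{Ho67}.

\medskip
Let us recall what was known. For H\"ormander operators with analytic coefficients, the
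general local theory gives regularity in Gevrey classes of index larger than one
\cite{DZ}. Analytic and ultra-analytic smoothing for the Cauchy problem has been
obtained when the transport field is linear. We refer to \cite{MX} for the
Fokker--Planck equation and a linear Landau model, by exponential Fourier weights
integrated along the transport, to \cite{HPV,AB} for quadratic and Ornstein--Uhlenbeck
operators, and to \cite{CLX} for the Landau equation. The results closest to the
implication (c)$\Rightarrow$(a) are those of Cao, Xu and Xu \cite{CXX} and of Cao and
Xu \cite{CX}, who treat ultraparabolic equations with linear transport and variable
analytic coefficients by means of time dependent vector fields. For quadratic operators
without full smoothing, the global singularities are confined to the singular space
\cite{PRW,Wh}; Theorem \ref{t1} is a nonlinear statement of the same nature. The
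analytic regularity of degenerate Kolmogorov equations is needed in the work of
Cuchiero, Svaluto-Ferro and Teichmann \cite[Section 5]{CST}, who point out that it is
hard to characterize and does not follow from the bracket condition. To our knowledge,
neither a criterion nor a description of the analytic singularities was available for
a general nonlinear transport. That curves lying in the characteristic set should
obstruct analyticity is an idea of Treves \cite{Tr}, and abnormal extremals appear in
the propagation of $C^\infty$ singularities of subelliptic waves, see Letrouit
\cite{Le} and the work of Melrose discussed there.

The proof of Theorem \ref{t1} uses a Cauchy formula on path space. The use of Girsanov
transformations in regularity questions is due to Bismut \cite{Bi}, and Cauchy formulas
on Wiener space were developed by Malliavin and Taniguchi \cite{MT}. The deformation
that we need is a function of the current position, so it is not a Cameron--Martin
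shift. We approximate it by a feedback with a logarithmic barrier. In the proof of
Theorem \ref{t2} we exploit the holomorphic dependence on the potential, a familiar way
to obtain generic lower bounds in scattering theory \cite{Ch}. The main step is to
cancel the oscillation of the path integral near an arc of small defect by a polynomial
in additive functionals of low frequency.

\section{Complex deformation of the diffusion}\label{s2}

This section is devoted to the Cauchy formula. Choose $0<r_0\le r/2$ so small that the
spectrum of $a$ stays in a compact subset of the right half plane on
$[0,T]\times S_{2r_0}$. Then $\sigma$ and $\sigma^{-1}$ are holomorphic and bounded
there, and all $z$-derivatives of positive order of $\sigma,\sigma^{-1},f,b$ are bounded
on $[0,T]\times S_{r_0}$. Put
$$
\Omega=\big\{Z\in C([0,T];\CC^n);\ \sup_t|\im Z_t|<r_0\big\}.
$$
In this section $C$ denotes constants depending only on $T$ and on the coefficients of
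$\cL$. We often omit the argument $t$.

The deformation is specified by a vector $w\in\RR^d$ and a smooth function
$\theta:[0,T]\times\RR^n\to\RR^m$ such that
\begin{equation}\label{theta}
\theta(0,\cdot)=\theta_0\ \mbox{is constant},\qquad |w|\le\varepsilon,\qquad
|\theta|+|\nabla_z\theta|\le\varepsilon,\qquad
|\partial_t\theta|+|\nabla_z^2\theta|\le A .
\end{equation}

\begin{prop}\label{p2}
There is $\varepsilon_0>0$, independent of $A$, with the following property. Assume
(\ref{theta}) with $0<\varepsilon\le\varepsilon_0$. Then for every $z\in\RR^n$ there are
a continuous $\CC^n$-valued process $Y=(Y^v,Y^x)$ and a complex random variable $M$ such
that, with $X=X^z$,
\begin{equation}\label{Y}
|Y_t|\le C\varepsilon,\quad |Y^v_t-i\theta(t,X_t)|\le\varepsilon^2,\quad
\dot Y^x=b(X+Y)-b(X),\quad Y^x_0=iw,
\end{equation}
\begin{equation}\label{M}
\EE|M|^2\le C_{\varepsilon,A}\,e^{|z|^2}.
\end{equation}
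Moreover, if $F$ is holomorphic on $\Omega$ and $|F(Z)|e^{2|\re Z_0|^2}$ is bounded,
then
\begin{equation}\label{Cauchy}
\int_{\RR^n}\EE\,F(X)\,dz=\int_{\RR^n}\EE\big[F(X+Y)M\big]\,dz .
\end{equation}
\end{prop}

We shall construct a family of real Girsanov transformations which is holomorphic in a
parameter $s$, and then put $s=i$. To treat all values of $s$ at the same time, let
$\HH$ be the real Hilbert space of power series $g(s)=\sum_{j\geq0} g_js^j$, with
$g_j\in\RR$ and
$$
\|g\|^2=\sum_j(1+j)^2g_j^2<\infty .
$$
We have $\|s\|=2$ and $\sup_{|s|\le1}|g(s)|\le\sum|g_j|\le2\|g\|$. Young's inequality
then gives $\|gh\|\le4\|g\|\|h\|$. By the Cauchy estimates there is
$0<r_1\le r_0/4$ such that, for $G\in\{\sigma,\sigma^{-1},f,b\}$ and $z\in\RR^n$, the
Taylor series at $z$ defines $G(t,z+\bY)$ for all $\bY\in\HH^n$ with $\|\bY\|\le r_1$.
This map is continuous, it is Lipschitz in $\bY$ uniformly in $(t,z)$, and it commutes
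with the evaluation at any $|s|\le1$.

Set $\rho=\varepsilon^2/2$ and, for $D\in\HH^m$ with $\|D\|<\rho$,
$$
\Phi(D)=-\log\Big(1-\frac{\|D\|^2}{\rho^2}\Big),\qquad
U=\nabla\Phi(D)=\frac{2D}{\rho^2-\|D\|^2}.
$$
We look for $\bY=(\bY^v,\bY^x)$ with $\bY^v_t=s\theta(t,X_t)+D_t$, where
\begin{equation}\label{D}
\left\{\begin{array}{ll}
dD=(B-U)\,dt+\Sigma\,dW,&D_0=0,\\
d\bY^x=\big(b(X+\bY)-b(X)\big)dt,\quad&\bY^x_0=sw,
\end{array}\right.
\end{equation}
$$
B=f(X+\bY)-f(X)-s\,(\partial_t\theta+\cL\theta)(X),\qquad
\Sigma=\sigma(X+\bY)-\sigma(X)-s\,(\partial_v\theta\,\sigma)(X).
$$
This equation in $\HH^n$ has locally Lipschitz coefficients, hence a unique maximal
solution. It is obtained by Picard iteration and can be taken jointly measurable in
$z$. As long as $\|D\|<\rho$ we have $\|\bY^v\|\le3\varepsilon$. For $\varepsilon_0$
small, Gronwall's lemma therefore gives
\begin{equation}\label{apriori}
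\|\bY\|\le C\varepsilon\le r_1/2,\qquad \|\Sigma\|\le C\varepsilon,\qquad
\|B\|\le C(1+A)+C\varepsilon|X_t| .
\end{equation}
So the solution can cease to exist only if $\Phi(D)$ becomes unbounded.

\begin{lemm}\label{l2}
Let $\beta\ge1$. If $\varepsilon_0$ is small enough, depending on $\beta$ but not on
$A$, then the solution of (\ref{D}) exists almost surely on $[0,T]$, and
$$
\EE\exp\Big(\beta\int_0^T\|U\|^2dt\Big)\le C_{\varepsilon,A,\beta}\,e^{|z|^2}.
$$
\end{lemm}

\pf The Hessian of $\Phi$ is $2(\rho^2-\|D\|^2)^{-1}I+U\otimes U$. The scalar
$2(\rho^2-\|D\|^2)^{-1}$ is at most $4\rho^{-2}$ if $\|D\|^2\le\rho^2/2$, and at most
$\|U\|^2$ otherwise. Hence $\|\nabla^2\Phi\|\le2\|U\|^2+4\rho^{-2}$. Let $\tau_k$ be the
minimum of $T$ and of the first time at which $\Phi(D)=k$. On $[0,\tau_k]$, It\^o's
formula and (\ref{apriori}) give
$$
d\Phi(D)\le\Big(-\|U\|^2+\tfrac14\|U\|^2+\|B\|^2
+C\varepsilon^2(\|U\|^2+\rho^{-2})\Big)dt+dR ,
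$$
where $R=\int\langle U,\Sigma\,dW\rangle$ satisfies
$d\langle R\rangle\le C\varepsilon^2\|U\|^2dt$. Put $X^*=\sup_{t\le T}|X_t|$ and
$J_k=\int_0^{\tau_k}\|U\|^2dt$. If $C\varepsilon^2\le1/4$, we get
$$
\Phi(D_{\tau_k})+\tfrac12J_k\le C_{\varepsilon,A}+C\varepsilon^2(X^*)^2+R_{\tau_k}.
$$
We multiply by $4\beta$ and use $\Phi\ge0$ to obtain
$$
\Phi(D_{\tau_k})+\beta J_k\le4\beta C_{\varepsilon,A}+4\beta C\varepsilon^2(X^*)^2
+(4\beta R_{\tau_k}-\beta J_k).
$$
If $16\beta C\varepsilon^2\le1$, then
$$
\EE\exp(8\beta R_{\tau_k}-2\beta J_k)\le
\EE\exp\big(8\beta R_{\tau_k}-32\beta^2\langle R\rangle_{\tau_k}\big)\le1 .
$$
On the other hand $X^*\le C(1+|z|+\sup_t|\int_0^t\sigma\,dW|)$ with $\sigma$ bounded, so
$\EE e^{c(X^*)^2}\le Ce^{|z|^2}$ for some $c>0$. If $8\beta C\varepsilon^2\le c$, the
Cauchy--Schwarz inequality yields
$$
\EE\exp\big(\Phi(D_{\tau_k})+\beta J_k\big)\le C_{\varepsilon,A,\beta}\,e^{|z|^2}.
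$$
The probability that $\Phi(D)$ reaches $k$ on $[0,T]$ is thus $O(e^{-k})$, and the lemma
follows by letting $k\to\infty$.

\bigskip
\noindent{\bf End of proof of Proposition \ref{p2} :}

Put $Z=X+\bY$ and $u=\sigma^{-1}(Z)U\in\HH^m$. By (\ref{SDE}), (\ref{D}) and It\^o's
formula for $\theta(t,X_t)$,
\begin{equation}\label{Z}
dZ^v=f(Z)dt+\sigma(Z)(dW-u\,dt),\qquad dZ^x=b(Z)dt,\qquad Z_0=z+s(\theta_0,w).
\end{equation}
For $|s|\le1$ we have $|u(s)|\le C_*\|U\|$, with $C_*\geq1$ independent of
$\varepsilon$. We apply Lemma \ref{l2} with $\beta=6C_*^2$, and we set
$$
M(s)=\exp\Big(\int_0^Tu(s)\cdot dW-\frac12\int_0^Tu(s)\cdot u(s)\,dt\Big),
$$
where the dot product is bilinear. The exponent is the value at $s$ of an $\HH$-valued
random variable. Hence, almost surely, $M(s)\in\CC$ and $Z(s)\in\Omega$ are continuous
for $|s|\le1$ and holomorphic for $|s|<1$. Writing $u(s)=u_1+iu_2$, we have
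$$
|M(s)|^2=\exp\Big(2\int u_1\cdot dW-4\int|u_1|^2dt\Big)
\exp\Big(\int(3|u_1|^2+|u_2|^2)dt\Big).
$$
The square of the first factor has expectation at most $1$. So
\begin{equation}\label{Ms}
\EE|M(s)|^2\le\Big(\EE\exp\Big(6\int_0^T|u(s)|^2dt\Big)\Big)^{1/2}
\le C_{\varepsilon,A}\,e^{|z|^2},\qquad |s|\le1 .
\end{equation}

For $s\in[-1,1]$ all the processes are real and Novikov's condition holds. By Girsanov's
theorem, (\ref{Z}) and the uniqueness in law for (\ref{SDE}),
\begin{equation}\label{Gir}
\EE\big[F(Z(s))M(s)\big]=\EE\,F\big(X^{z+s(\theta_0,w)}\big),\qquad -1\le s\le1,
\end{equation}
for every bounded continuous $F$. Let now $F$ be as in the proposition and put
$$
I(s)=\int_{\RR^n}\EE\big[F(Z(s))M(s)\big]dz .
$$
By (\ref{Gir}), $I(s)$ is equal to the left hand side of (\ref{Cauchy}) for all
$s\in[-1,1]$. Since $|F(Z(s))|^2\le C_Fe^{-3|z|^2}$, the estimate (\ref{Ms}) shows that
the functions $e^{|z|^2}F(Z(s))M(s)$, $|s|\le1$, are bounded in $L^2$ of the finite
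measure $e^{-|z|^2}dz\otimes\PP$. They are therefore uniformly integrable. It follows
that $I$ is continuous for $|s|\le1$, and holomorphic for $|s|<1$ by the theorems of
Fubini and Morera. Hence $I$ is constant. We take $Y=\bY(i)$ and $M=M(i)$. Then
(\ref{Cauchy}) and (\ref{M}) hold, and (\ref{Y}) follows from (\ref{D}),
(\ref{apriori}) and $|D(i)|\le2\rho$. Proposition \ref{p2} is proved.

\begin{rema}\label{r2}
{\rm If $\theta$ is constant, then $\|B\|\le C\varepsilon$ and $X^*$ does not appear in
the proof of Lemma \ref{l2}. In this case (\ref{Ms}) holds without the factor
$e^{|z|^2}$. The construction can also be started at any time $t\in[0,T]$, with the same
constants.}
\end{rema}

\section{Analytic effect away from the singular extremals}\label{s3}

We turn to Theorem \ref{t1}. Fix $q\in\cQ$ and a point $(y^0,\zeta^0)\notin\cA_T$ with
$\zeta^0\ne0$. We write $y=(y_0,y_1)\in\RR^n\times\RR^n$ and
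$\zeta=(\xi_0,\eta_0,\xi_1,\eta_1)$, where $\xi_j$ is dual to $v_j$ and $\eta_j$ to
$x_j$. For $Z\in\Omega$, let $p^Z$ solve
$$
\dot p^Z=-\partial_xb(t,Z_t)^\top p^Z,\qquad p^Z(T)=\eta_1 .
$$
The map $Z\mapsto p^Z$ is holomorphic, bounded and Lipschitz on $\Omega$, uniformly for
bounded $\eta_1$. If $X=(v,x)$ is a real continuous path with $\dot x=b(t,v,x)$, for
instance a sample path of (\ref{SDE}), then $(X,p^X)$ is an arc. With $\gamma$ as in
Definition \ref{d2}, we set
$$
\Delta(X,\zeta)=|\xi_0|^2+|\xi_1|^2+|\eta_0+p^X(0)|^2+\int_0^T|\gamma(t)|^2dt .
$$

\begin{lemm}\label{l3}
There are $\delta>0$ and a bounded neighborhood $\cU$ of $(y^0,\zeta^0)$ such that
$$
|\pi(X)-y|^2+\Delta(X,\zeta)\ge\delta
$$
for all $(y,\zeta)\in\cU$ and all such paths $X$.
\end{lemm}

\pf Otherwise the left hand side tends to $0$ along a sequence of paths and of points
$(y,\zeta)\to(y^0,\zeta^0)$. Then $\xi_0^0=\xi_1^0=0$, and we have a sequence of arcs
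whose defects tend to $0$, with $\pi(X)\to y^0$, $p(0)\to-\eta^0_0$ and
$p(T)\to\eta_1^0$. Since $|p(0)|\le C|p(T)|$ and $\zeta^0\ne0$, we have
$\eta_1^0\ne0$. Thus $(y^0,\zeta^0)\in\cA_T$, a contradiction.

\medskip
From now on $(y,\zeta)\in\cU$, and all constants are uniform on $\cU$. We would like to
deform the velocity in the direction $-i\gamma$. But $\gamma(t)$ depends on the future
of the path, while Proposition \ref{p2} only allows a function of $(t,X_t)$. We remove
this difficulty by an analytic partition of unity in the values of $p^X$.

Let $N\geq2$ be an integer to be chosen, $t_j=jT/N$, $k=d(N+1)$, and
$$
\Xi(Z)=\big(p^Z(t_0),\dots,p^Z(t_N)\big)\in\CC^k .
$$
For $\alpha=(\alpha_0,\dots,\alpha_N)\in\RR^k$, define
$$
F_\alpha(Z)=\exp\Big(-i\lambda\zeta\cdot\pi(Z)-\frac\lambda2(\pi(Z)-y)^2
-\frac\lambda2(\Xi(Z)-\alpha)^2+\int_0^Tq(t,Z_t)dt\Big).
$$
For $\lambda\ge8$ this function satisfies the assumptions of Proposition \ref{p2}, and by
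(\ref{K}),
\begin{equation}\label{part}
\cT_\lambda K_q(y,\zeta)=\Big(\frac\lambda{2\pi}\Big)^{k/2}
\int_{\RR^k}\int_{\RR^n}\EE\,F_\alpha(X^z)\,dz\,d\alpha .
\end{equation}
Let $R_0$ be a bound for $|p^X(t)|$ over all real paths, and put
$Q_N=\{\alpha;\ \max_j|\alpha_j|\le R_0+1\}$.

\begin{prop}\label{p3}
There are $N$ and $c,C>0$ such that, for all $\alpha\in Q_N$ and $\lambda\ge8$,
$$
\Big|\int_{\RR^n}\EE\,F_\alpha(X^z)\,dz\Big|\le Ce^{-c\lambda}.
$$
\end{prop}

\pf In this proof, constants without the index $N$ do not depend on $N$. Choose smooth
functions $\chi_-,\chi_+,\chi_0,\dots,\chi_{N-1}$ from $[0,T]$ to $[0,1]$ as follows.
The functions $\chi_-$ and $\chi_+$ are supported in $[0,t_1]$ and $[t_{N-1},T]$, with
$\chi_-(0)=\chi_+(T)=1$. Each $\chi_j$ is supported in $]t_j,t_{j+1}[$, and
$\sum_j\chi_j=1$ outside a set of measure at most $T/N$. Put
$$
\vartheta(t,z)=\chi_-(t)\xi_0+\chi_+(t)\xi_1
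+\sum_{j=0}^{N-1}\chi_j(t)\,\partial_vb(t_j,z)^\top\alpha_j .
$$
Then $\vartheta(0,\cdot)=\xi_0$, $\vartheta(T,\cdot)=\xi_1$, and
$$
|\eta_0+\alpha_0|+|\vartheta|+|\nabla_z\vartheta|\le C_1,\qquad
|\partial_t\vartheta|+|\nabla_z^2\vartheta|\le C_N .
$$
Outside a set of measure $3T/N$, we have
$\vartheta(t,X_t)=\partial_vb(t_j,X_t)^\top\alpha_j$ for $t_j<t<t_{j+1}$. Since
$\partial_vb$ and $p^X$ are Lipschitz in $t$, it follows that
\begin{equation}\label{guess}
\int_0^T|\vartheta(t,X_t)-\gamma(t)|dt\le C\big(N^{-1}+|\Xi(X)-\alpha|\big).
\end{equation}

For $0<\varepsilon\le\min(1/8,\varepsilon_0/C_1)$, we apply Proposition \ref{p2} with
$$
\theta=-\varepsilon\vartheta,\qquad w=-\varepsilon(\eta_0+\alpha_0),
$$
and with $C_1\varepsilon$ in place of $\varepsilon$. By (\ref{Y}) and Taylor's formula,
$\frac d{dt}(p^X\cdot Y^x)=\gamma\cdot Y^v+O(\varepsilon^2)$. Therefore
$$
\zeta\cdot\pi(Y)=\xi_0\cdot Y_0^v+\xi_1\cdot Y^v_T+(\eta_0+p^X(0))\cdot Y^x_0
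+\int_0^T\gamma\cdot Y^vdt+O(\varepsilon^2).
$$
We insert $Y^v_t=-i\varepsilon\vartheta(t,X_t)+O(\varepsilon^2)$ and
$Y_0^x=-i\varepsilon(\eta_0+\alpha_0)$. With (\ref{guess}) we obtain
$$
\im\big(\zeta\cdot\pi(Y)\big)\le-\varepsilon\Delta(X,\zeta)
+C\varepsilon\big(N^{-1}+|\Xi(X)-\alpha|\big)+C\varepsilon^2 .
$$
For the two Gaussian factors of $F_\alpha$ we use
$\re(h+h')^2\ge\frac12|h|^2-3|h'|^2$, valid for real $h$ and complex $h'$, together with
$|\pi(Y)|+|\Xi(X+Y)-\Xi(X)|\le C_N\varepsilon$. This gives
$|F_\alpha(X+Y)|\le e^{T\|q\|+\lambda E}$, where
\begin{align*}
E&=-\varepsilon\Delta(X,\zeta)-\tfrac14|\pi(X)-y|^2-\tfrac14|\Xi(X)-\alpha|^2
+C\varepsilon|\Xi(X)-\alpha|+C\varepsilon N^{-1}+C_N\varepsilon^2\\
&\le-\varepsilon\delta-\tfrac18|z-y_0|^2+C\varepsilon N^{-1}+C'_N\varepsilon^2 .
\end{align*}
In the last line we used Lemma \ref{l3} and $\varepsilon\le1/8$. We fix first $N$ with
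$C/N\le\delta/4$, and then $\varepsilon$ with $C_N'\varepsilon\le\delta/4$. Neither
depends on $\lambda$ or $\alpha$. By (\ref{Cauchy}) and (\ref{M}),
$$
\Big|\int\EE\,F_\alpha(X^z)dz\Big|\le C_{N,\varepsilon}\,
e^{T\|q\|-\lambda\varepsilon\delta/2}\int e^{|z|^2/2-\lambda|z-y_0|^2/8}dz .
$$
The last integral is bounded for $\lambda\ge8$, which proves the proposition.

\bigskip
\noindent{\bf End of proof of Theorem \ref{t1} :}

By Proposition \ref{p3}, the set $Q_N$ contributes $O(\lambda^{k/2}e^{-c\lambda})$ to
(\ref{part}). For $\alpha\notin Q_N$ we have $|\Xi(X)-\alpha|\ge1$ on all real paths, so
the rest of (\ref{part}) is $O(e^{-\lambda/4})$. Finally $\cT_\lambda K_q$ is bounded for
$1\le\lambda\le8$. Hence $(y^0,\zeta^0)\notin\WF(K_q)$, and Theorem \ref{t1} is proved.

\section{Singularities for generic lower order terms}\label{s4}

We now prove Theorem \ref{t2}. Fix $(y^0,\zeta^0)\in\cA_T$. For an integer $k\ge1$, let
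$E_k$ be the set of $q\in\cQ$ such that
$|\cT_\lambda K_q(y,\zeta)|\le ke^{-\lambda/k}$ whenever
\begin{equation}\label{range}
\lambda\ge1,\qquad |y-y^0|\le1/k,\qquad|\zeta-\zeta^0|\le1/k .
\end{equation}
The sets $E_k$ are closed, and their union is the set of $q$ for which
$(y^0,\zeta^0)\notin\WF(K_q)$. Our aim is to show that they have empty interior.

Suppose, to get a contradiction, that $E_k$ contains the closed ball of center $q_0$ and
radius $\delta>0$. For a bounded functional $\Pi$ of the path $X=X^z$, we write
$$
\langle\Pi\rangle=\int_{\RR^n}\EE\Big[e^{-i\lambda\zeta\cdot\pi(X)-\lambda|\pi(X)-y|^2/2}
\,e^{\ell(q_0)}\,\Pi\Big]dz,\qquad \ell(g)=\int_0^Tg(t,X_t)dt .
$$

\begin{prop}\label{p41}
There are $c_0,C>0$ with the following property. Let $I_1,\dots,I_J$ be subintervals of
$[0,T]$, and let $g_1,\dots,g_J$ be bounded continuous complex functions on
$[0,T]\times S_r$, holomorphic in $z$. Then, in the range (\ref{range}),
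$$
\Big|\Big\langle\prod_{j=1}^J\int_{I_j}g_j(t,X_t)dt\Big\rangle\Big|
\le Ce^{-c_0\lambda}\Big(\frac{2J}\delta\Big)^J\prod_{j=1}^J\sup_{I_j\times S_r}|g_j| .
$$
\end{prop}

\pf Let $g\in\cQ$ with $\|g\|\le\delta$. The entire function
$s\mapsto\langle e^{s\ell(g)}\rangle$ is bounded by a fixed constant for $|s|\le2$, and
by $ke^{-\lambda/k}$ on $[-1,1]$. The two constants theorem in
$\{|s|<2\}\setminus[-1,1]$ shows that it is bounded by $Ce^{-c_0\lambda}$ for
$|s|\le1$. By the Cauchy estimates and homogeneity,
$$
|\langle\ell(g)^J\rangle|\le Ce^{-c_0\lambda}J!\,(\|g\|/\delta)^J,\qquad g\in\cQ .
$$
For $g_j\in\cQ$ of norm $1$, the polarization identity
$$
\prod_{j=1}^J\ell(g_j)=\frac1{2^JJ!}\sum_{e\in\{\pm1\}^J}e_1\cdots e_J\,
\ell\Big(\sum_je_jg_j\Big)^J
$$
gives $|\langle\prod_j\ell(g_j)\rangle|\le Ce^{-c_0\lambda}(J/\delta)^J$. For complex
$g$, put $g^*(t,z)=\overline{g(t,\bar z)}$. Then $(g+g^*)/2$ and $(g-g^*)/2i$ belong to
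$\cQ$ and have norm at most $\sup|g|$, which accounts for the factor $2^J$. Finally we
multiply $g_j$ by continuous functions of $t$ increasing to the indicator function of
the interior of $I_j$, and we pass to the limit by dominated convergence. This proves the
proposition.

\medskip
Let $0<\varepsilon<1/(4k)$. By the definition of $\cA_T$, there is an arc
$(\bar v,\bar x,p)$ of defect less than $\varepsilon$, with $\bar v$ smooth, such that
$\bar X=(\bar v,\bar x)$ and $\zeta=(0,-p(0),0,p(T))$ satisfy
$$
|\pi(\bar X)-y^0|\le1/(2k),\qquad|\zeta-\zeta^0|\le1/k .
$$
Indeed $x$, $p$ and the defect depend continuously on $v\in L^1(0,T)$, so we may smooth
$v$ and prescribe its two end values. We keep this $\zeta$ for the rest of the argument.
Set
$$
V(t,z)=\dot p(t)\cdot(x-\bar x(t))+p(t)\cdot\big(b(t,z)-b(t,\bar X_t)\big).
$$
Along a sample path, $V(t,X_t)$ is the derivative of $p\cdot(x_t-\bar x)$. Hence the
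phase in $\langle\cdot\rangle$ is an additive functional:
\begin{equation}\label{phase}
\zeta\cdot\pi(X)=\zeta\cdot\pi(\bar X)+\ell(V).
\end{equation}
We have $V(t,\bar X_t)=0$ and $\nabla_zV(t,\bar X_t)=(\gamma(t),0)$. For real $z$ we
also have $|\nabla_z^2V|\le C_2$, with $C_2$ independent of $\varepsilon$ and of the
arc, because $|p|\le C(|\zeta^0|+1)$. Put
$$
\beta(t)=|\gamma(t)|+(C_2+1)\varepsilon ,
$$
so that $|\nabla_zV|\le\beta(t)-\varepsilon$ in the tube $|z-\bar X_t|\le\varepsilon$.
Since $\int_0^T\beta\,dt\le(1+(C_2+1)T)\varepsilon$, we can fix $\varepsilon$ and the
arc so that
\begin{equation}\label{small}
3r\int_0^T\beta(t)dt\le c_0/4 .
\end{equation}
From now on, constants may depend on this choice. By (H), $\nabla_zV$ is Lipschitz in
$(t,z)$. As $V(t,\bar X_t)=0$, the function $V$ is Lipschitz in $(t,z)$ in the tube.

Choose $\chi\in C_0^\infty(\{|z|<\varepsilon\})$ with $0\le\chi\le1$, equal to $1$
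exactly on $\{|z|\le\varepsilon/2\}$. For a large integer $N$, set
$$
\mu=N^{1/20},\qquad\lambda=N\mu/T,\qquad I_j=[(j-1)T/N,\,jT/N],\quad 1\le j\le N,
$$
$$
G(t,z)=\chi(z-\bar X_t)e^{i\mu V(t,z)},\qquad
g(t,z)=(2\pi)^{-n}\int_{|\omega|\le\mu\beta(t)}e^{i\omega\cdot z}\hat G(t,\omega)d\omega,
$$
where $\hat G$ is the Fourier transform in $z$. The function $g$ is continuous, and
entire in $z$. Let $|\omega|\ge\mu\beta(t)$. In the tube, the gradient of
$\mu V-\omega\cdot z$ has length at least $\varepsilon|\omega|/\max\beta$, and all the
derivatives of positive order of this phase are $O(|\omega|)$. Integration by parts gives
$|\hat G(t,\omega)|\le C_l|\omega|^{-l}$ for every $l$. Thus, for $N$ large,
\begin{equation}\label{g}
|g-G|\le N^{-2}\ \ \mbox{on }[0,T]\times\RR^n,\qquad
|g(t,z)|\le C\mu^ne^{r\mu\beta(t)}\ \ \mbox{on }[0,T]\times S_r .
\end{equation}
We shall test $\langle\cdot\rangle$ on
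$$
\Pi_N=\prod_{j=1}^NP(A_j),\qquad A_j=\frac NT\int_{I_j}g(t,X_t)dt,\qquad
P(w)=\frac32w-\frac12w^2\bar w .
$$
An average of numbers of modulus one has modulus less than one in general, and the
polynomial $P$ corrects this loss.

\begin{prop}\label{p42}
For $N$ large and $|y-y^0|\le1/k$, we have
$|\langle\Pi_N\rangle|\le e^{-c_0\lambda/2}$.
\end{prop}

\pf Note that $\bar A_j$ is the average of $g^*(t,X_t)$ over $I_j$. We expand $\Pi_N$
into monomials in the $A_j$ and $\bar A_j$. The absolute values of the coefficients add
up to $2^N$, and each monomial has at most three factors with a given index $j$. Put
$\beta_j=\max_{I_j}\beta$. Proposition \ref{p41} and (\ref{g}) give, for $N$ large,
$$
|\langle\Pi_N\rangle|\le Ce^{-c_0\lambda}\,2^N\prod_{j=1}^N
\big(N^{n+3}e^{r\mu\beta_j}\big)^3 .
$$
Now $N\log N=o(\lambda)$, and $\mu\sum_j\beta_j=\lambda(\int_0^T\beta\,dt+o(1))$ since
$\beta$ is continuous. The proposition follows from (\ref{small}).

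\begin{prop}\label{p43}
Let $\Gamma$ be the event $\sup_t|X_t-\bar X_t|\le\varepsilon/2$. The functionals $\Pi_N$
are bounded uniformly for $N$ large, and for every $z$,
$$
e^{-i\lambda\ell(V)}\,\Pi_N\longrightarrow{\bf 1}_\Gamma\qquad\mbox{almost surely as }
N\to\infty .
$$
Moreover $\PP(\Gamma)>0$ for all $z$ near $\bar X_0$.
\end{prop}

\pf Define $A_j^0$ and $\Pi_N^0$ with $G$ in place of $g$. We have $|A_j^0|\le1$ and
$|P(w)|=P(|w|)$ for $|w|\le1$, and $P$ increases strictly from $0$ to $1$ on $[0,1]$.
Hence $|\Pi^0_N|\le1$, and (\ref{g}) gives
$|\Pi_N-\Pi_N^0|\le(1+CN^{-2})^N-1\to0$. It is enough to find the limit for $\Pi_N^0$.

Outside $\Gamma$, there is a time interval of positive length on which
$\chi(X_t-\bar X_t)\le c<1$. A fixed positive proportion of the factors of $\Pi_N^0$
then have modulus at most $P(c)<1$, so $\Pi_N^0\to0$.

On $\Gamma$ we have $\chi(X_t-\bar X_t)=1$, and $t\mapsto V(t,X_t)$ is almost surely
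H\"older continuous of order $2/5$. Let $m_j$ be its average over $I_j$. On $I_j$, the
function $\mu(V(t,X_t)-m_j)$ has mean zero and is $O(\mu N^{-2/5})$, with a constant
depending on the path but not on $j$ or $N$. If $s_j$ denotes the mean of its square,
then
$$
A_j^0=e^{i\mu m_j}\big(1-s_j/2+O(\mu^3N^{-6/5})\big).
$$
We have $P(e^{i\phi}w)=e^{i\phi}P(w)$ and $P(1-s/2)=1+O(s^2)$ for real $\phi$ and small
real $s$. Therefore
$$
P(A_j^0)=e^{i\mu m_j}\big(1+O(\mu^3N^{-6/5})\big).
$$
Since $\mu\sum_jm_j=\lambda\ell(V)$ and $\mu^3N^{-1/5}=N^{-1/20}$, we get
$e^{-i\lambda\ell(V)}\Pi_N^0\to1$.

The last assertion is a standard support property, and we recall its proof. Let
$|z-\bar X_0|<\rho$, put $D_t=v_t-\bar v(t)$, and let $\tau$ be the minimum of $T$ and of
the first time at which $|D_t|=\rho$. For $\rho$ small, Gronwall's lemma gives
$|X_t-\bar X_t|\le\varepsilon/2$ on $[0,\tau]$. In particular the drift of $D$ is bounded
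there. The drift of $\psi_t=(\rho^2-|D_t|^2)^2$ on $[0,\tau]$ is then at least
$$
8a_0|D_t|^2-C(\rho^2-|D_t|^2)\ge-C_\rho\psi_t .
$$
So $e^{C_\rho(t\wedge\tau)}\psi_{t\wedge\tau}$ is a submartingale, and
$\EE\psi_\tau>0$. Since $\{\psi_\tau>0\}\subset\Gamma$, the proposition is proved.

\bigskip
\noindent{\bf End of proof of Theorem \ref{t2} :}

(i) Let $\phi\ge0$ be a continuous function on $\RR^{2n}$, supported in
$|y-y^0|\le1/k$ and equal to $1$ for $|y-y^0|\le3/(4k)$. Then $\phi(\pi(X))=1$ on
$\Gamma$. The functions
$$
\phi_\lambda(y')=\Big(\frac\lambda{2\pi}\Big)^n\int\phi(y)e^{-\lambda|y'-y|^2/2}dy
$$
converge to $\phi$ pointwise and are bounded by $Ce^{-|y'|}$. By (\ref{phase}),
$$
e^{i\lambda\zeta\cdot\pi(\bar X)}\Big(\frac\lambda{2\pi}\Big)^n
\int\phi(y)\langle\Pi_N\rangle\,dy
=\int_{\RR^n}\EE\Big[\phi_\lambda(\pi(X))\,e^{\ell(q_0)}e^{-i\lambda\ell(V)}\Pi_N\Big]dz .
$$
As $N\to\infty$, the left hand side tends to $0$ by Proposition \ref{p42}. By Proposition
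\ref{p43} and dominated convergence, the right hand side tends to
$\int\EE[e^{\ell(q_0)}{\bf 1}_\Gamma]dz>0$. This contradiction shows that each $E_k$ is
nowhere dense.

We now let $(y^0,\zeta^0)$ run through a countable dense subset of $\cA_T$, and remove all
the corresponding sets $E_k$ from $\cQ$. By Baire's theorem, what remains is a dense
$G_\delta$ set. For $q$ in this set, the closed set $\WF(K_q)$ contains a dense subset of
$\cA_T$, hence all of $\cA_T$. Theorem \ref{t1} gives the other inclusion.

\smallskip
(ii) We use Doob's transformation. Let $q\in\cQ$ with $\|q\|\le1$, and
$$
h(t,z)=\EE\exp\int_t^Tq(\tau,X^{t,z}_\tau)d\tau ,
$$
where $X^{t,z}$ is the solution of (\ref{SDE}) started from $z$ at time $t$. The function
$h$ is $C^1$ in $t$, has continuous $z$-derivatives of all orders, and solves (\ref{CP})
with $\varphi=1$, see \cite[Chapter 2]{Kr}. Let $e=(\theta_0,w)\in\RR^n$ with
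$|e|\le\varepsilon_0$. We apply (\ref{Gir}) on $[t,T]$, with $\theta\equiv\theta_0$ and
$\varepsilon=\varepsilon_0$:
$$
h(t,z+se)-1=\EE\Big[\Big(e^{\int_t^Tq(\tau,Z_\tau(s))d\tau}-1\Big)M(s)\Big],
\qquad-1\le s\le1 .
$$
By Remark \ref{r2}, the right hand side is holomorphic for $|s|<1$ and bounded by
$C\|q\|$, uniformly in $(t,z,e)$. Hence $|(e\cdot\nabla_z)^j(h-1)|\le C\|q\|\,j!$ for all
$j\geq0$. By polarization, the $j$-th differential of $h-1$ has norm at most
$C\|q\|(j/\varepsilon_0)^j$. The Taylor series therefore extends $h$ to an admissible
function on $[0,T]\times S_{2r'}$, with $|h-1|\le C\|q\|$, where
$r'=\min(r,\varepsilon_0/16)$. For $\|q\|$ small,
$$
\tilde f=2a\nabla_vh/h
$$
is admissible and bounded by $C\|q\|$ on $[0,T]\times S_{r'}$.

By It\^o's formula, the bounded process
$e^{\int_0^tq(\tau,X_\tau)d\tau}h(t,X_t)/h(0,z)$ is the exponential martingale of
$\int(\sigma\nabla_vh/h)\cdot dW$. Girsanov's theorem gives $K_q=h(0,z)\tilde K_0$,
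where $\tilde K_0$ is the transition kernel of $\cL+\tilde f\cdot\nabla_v$. As
$h(0,\cdot)$ is analytic and positive, $\WF(\tilde K_0)=\WF(K_q)$. By (i) we can take $q$
arbitrarily small with $\WF(K_q)=\cA_T$. This completes the proof of Theorem \ref{t2}.

\section{Models with nonlinear transport}\label{s5}

We first compute $\Lambda_T$ for three classes of fields $b$ satisfying (H), and then
prove Theorem \ref{t3}.

\begin{prop}\label{p5}
{\rm (i)} Let $B_0$, $B_1$ be constant $d\times m$ and $d\times d$ matrices such that
$(B_0,B_1B_0,\dots,B_1^{d-1}B_0)$ has rank $d$. There is $\delta=\delta(B_0,B_1,T)>0$
such that $\Lambda_T=\emptyset$ if
$|\partial_vb-B_0|+|\partial_xb-B_1|\le\delta$ on $[0,T]\times\RR^n$.

{\rm (ii)} Let $x=(x^1,\dots,x^J)\in(\RR^m)^J$, $x^0=v$ and $b=(b^1,\dots,b^J)$. Assume
that $b^j$ depends only on $(t,x^{j-1},x^j,\dots,x^J)$ and that, for real arguments,
$\partial_{x^{j-1}}b^j$ takes its values in a compact convex set of invertible matrices.
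Then $\Lambda_T=\emptyset$.

{\rm (iii)} Let $b=b(v)$ be periodic with respect to a lattice of $\RR^m$, and let
${\mathcal C}_p$ be the set of critical points of $v\mapsto p\cdot b(v)$. Then
$$
\Lambda_T=\big\{(x_0,p,x_1,p);\ p\ne0,\ x_1-x_0\in T\,{\rm conv}\,b({\mathcal C}_p)\big\}.
$$
\end{prop}

The structure in (ii), including the convexity assumption, is that of Delarue and Menozzi
\cite{DM}.

\medskip
\pf (i) For an arc, put $p^0(t)=e^{(T-t)B_1^\top}p(T)$. The rank condition gives
$\int_0^T|B_0^\top p^0|dt\ge c|p(T)|$, and Gronwall's lemma gives
$|p-p^0|\le C\delta|p(T)|$. So the defect is at least $(c-C\delta)|p(T)|$.

(ii) Consider a sequence of arcs with bounded $p(T)$ and with defects tending to $0$.
Along a subsequence, $p$ converges uniformly, and the matrices $D_zb$ evaluated on the
arcs converge weakly-$*$ in $L^\infty(0,T)$. The limit $\bar B_j$ of
$\partial_{x^{j-1}}b^j$ is invertible almost everywhere, by convexity. Let
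$(\bar p^1,\dots,\bar p^J)$ be the limit of $p$. Since
$\gamma=(\partial_vb^1)^\top p^1\to0$ in $L^1$, we have $\bar B_1^\top\bar p^1=0$, so
$\bar p^1=0$. If $\bar p^1=\dots=\bar p^i=0$ with $i<J$, the equation
$$
\dot p^i=-\sum_{j\le i+1}(\partial_{x^i}b^j)^\top p^j
$$
gives in the limit $\bar B_{i+1}^\top\bar p^{i+1}=0$. By induction $\bar p=0$, and hence
$\Lambda_T=\emptyset$.

(iii) Here $p$ is constant on each arc. For a sequence of arcs as in Definition
\ref{d2}, the normalized occupation measures of $v$ on the torus converge along a
subsequence to a probability measure $\nu$. We have $\int|\nabla(p\cdot b)|d\nu=0$ and
$x_1-x_0=T\int b\,d\nu$, which gives one inclusion. For the other one, we let $v$ stay for
prescribed times at finitely many points of ${\mathcal C}_p$, with transitions whose
duration tends to $0$. The proposition is proved.

\bigskip
\noindent{\bf Proof of Theorem \ref{t3} :}

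The field $b$ satisfies (H), since $\re(1+v^2)\ge\frac34+(\re v)^2$ for
$|\im v|<1/2$. The equation for $p=(p_1,p_2)$ is $\dot p_1=-p_2$, $\dot p_2=p_1$. So $p$
rotates at unit angular speed, whatever $v$ is. Moreover
$$
|\gamma|=\Big|p_1+\kappa p_2\frac v{\sqrt{1+v^2}}\Big|\ge\big(|p_1|-\kappa|p_2|\big)_+ .
$$
On the unit circle, the right hand side vanishes exactly on two disjoint closed intervals
of length $2\arctan\kappa$. If $T>2\arctan\kappa$, its integral over $[0,T]$ is thus a
positive continuous function of $p(T)$ on the unit circle. The defect of every arc is
then at least $c|p(T)|$. Hence $\Lambda_T=\emptyset$, and $K_q$ is analytic by Theorem
\ref{t1}.

If $T\le2\arctan\kappa$, we choose a unit solution $p$ with $|p_1|\le\kappa p_2$ on
$[0,T]$. Along every sample path of (\ref{SDE}),
$$
\frac d{dt}(p\cdot x_t)=p_1v_t+\kappa p_2\sqrt{1+v_t^2}\ge0 .
$$
Thus $p(T)\cdot x_T\ge p(0)\cdot x_0$ almost surely, and the non-zero measure $K_q$ is
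supported in a half space of $\RR^6$. It cannot be a real analytic function, and Theorem
\ref{t3} is proved.

\begin{rema}\label{r5}
{\rm For the field $b(v)=\sin v$ of the introduction, Proposition \ref{p5} (iii) and
Theorem \ref{t2} show that the singularities are not confined to the boundary of the
support. For a generic $q\in\cQ$, the fundamental solution is analytic at no point of the
region $|x_1-x_0|\le T$.}
\end{rema}

\end{document}
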